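\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{mydef}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}\nopagebreak}

\begin{document}

\title[Box-shaped matrices and blowup surfaces]{An elementary derivation of the box-shaped equations of certain blowup surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C40, 14J26. Secondary: 13A30, 14E25.}

\begin{abstract}
Blow up $\mP^2$ at $\binom{d+1}{2}$ points in generic position, and embed the resulting surface by the curves of degree $d+n$ through the points, $n\ge1$. A theorem of H\`a says that its ideal is generated by $\binom{n+1}{2}d$ linear forms and the $2\times2$ minors of a box-shaped matrix. We give a short proof, valid in every characteristic. Once the Hilbert--Burch matrix of the points is given, the proof needs only Gauss's lemma and a cancellation lemma, which is applied twice. The primeness of the ideal of $2\times2$ minors of a generic box-shaped matrix is obtained along the way.
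\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

The $2\times2$ minors of a generic matrix generate the ideal of a Segre product of two projective spaces. In \cite{ha}, H\`a extended this to arrays of any dimension, which he called \emph{box-shaped matrices}, and applied the extension to rational surfaces. His first theorem is the following.

\begin{thm}[Theorem \ref{prime}]
The $2\times2$ minors of a box-shaped matrix of distinct indeterminates generate a prime ideal.
\end{thm}

The set-theoretic statement goes back to Grone \cite{grone}. H\`a's proof is a multiple induction modelled on Sharpe's \cite{sharpe}, and Bernardi \cite{ber} carried it over to Segre--Veronese varieties. In Section 1 we use instead a folklore argument on binomials (compare \cite[Chapters 4 and 14]{stu}). It also handles the box with repeated entries that is needed for surfaces. We claim no originality for that section.

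Our main concern is the application. Let $\X\subseteq\mP^2$ consist of $\binom{d+1}{2}$ points in generic position, and let $I=\bigoplus I_t$ be its ideal. For $t\ge d+1$, the linear system $I_t$ embeds the blowup of $\mP^2$ along $\X$ as a surface $\Lambda_t$. Geramita and Gimigliano \cite{gg} found the equations of $\Lambda_{d+1}$, and \cite[Theorem 2.6]{ha} gives them for every $t$.

\begin{thm}[Theorem \ref{main}]
For every $n\ge1$, the homogeneous ideal of $\Lambda_{d+n}$ is generated by $\binom{n+1}{2}d$ linear forms and the $2\times2$ minors of a box-shaped matrix of linear forms of size $(d+1)\times3\times\binom{n+1}{2}$.
\end{thm}

The difficulty is to show that the linear forms cut out the surface, inside a Segre--Veronese variety, as an ideal and not only as a set. In \cite{ha} this step is inferred from a description of the zero set. What it requires is that the symmetric algebra and the Rees algebra of $I$ agree in positive degree with respect to the coordinates of $\mP^2$ (Proposition \ref{key}). This fact is known, by two routes. It follows from the theorem of Morey and Ulrich \cite[Theorem 1.3]{mu}, which gives all the equations of the Rees algebra; one then passes to a diagonal subalgebra as in \cite{chtv} and \cite{stv}. It also follows by bounding the torsion of the symmetric algebra with local cohomology and strands of a Koszul complex; see \cite[Theorem 6.1]{kpu}, and \cite{bj} for related bounds.

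What we contribute is a direct proof of this fact, in Section 2. Choose a line $z=0$ that misses $\X$. Off the line, $I$ has two generators, and Gauss's lemma settles the matter. On the line, the syzygies of $I$ are $xT_i-yT_{i-1}$, wherever the points may be, and this lets us cancel the denominator $z$. We need no cohomology, no Koszul complex, no Cohen--Macaulay property of a determinantal or Rees ring, and no set-theoretic description of the surface. The only result quoted about $\X$ is the linear presentation of $I$, which is already needed to write down the equations.

The ground field $\kk$ is arbitrary in Section 1. In Section 2 it is algebraically closed, of any characteristic.

\section{Exchange binomials and minors of box-shaped matrices.}

\heading{The exchange lemma}

Let $Y_1,\dots,Y_q$ be disjoint finite sets of variables, and let $n_1,\dots,n_q$ be positive integers. Let $M$ be the set of monomials that have degree $n_l$ in $Y_l$ for every $l$. Let $S$ be the polynomial ring over $\kk$ with one variable $[\mu]$ for each $\mu\in M$, and define
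\[ \phi:S\longrightarrow\kk[Y_1,\dots,Y_q],\qquad [\mu]\longmapsto\mu. \]
An \emph{exchange binomial} is an element
\[ [a\mu][b\nu]-[b\mu][a\nu], \]
where $a,b$ are variables from the same set $Y_l$, and $\mu,\nu$ are monomials with $a\mu,b\nu\in M$.

\begin{lemma}\label{exchange}
The exchange binomials generate $\ker\phi$.
\end{lemma}

\begin{proof}
They lie in $\ker\phi$. Since $\phi$ sends monomials to monomials, its kernel is spanned by differences of two monomials with the same image. Record a monomial $[\mu_1]\cdots[\mu_m]$ as a table whose $i$-th row lists the variables of $\mu_i$ with multiplicity: first the $n_1$ variables from $Y_1$, then the $n_2$ variables from $Y_2$, and so on. The columns thus fall into $q$ blocks.

If two monomials have the same image, their tables have the same size and the same entries in each block. So one table is turned into the other by a sequence of transpositions of two cells in the same block. A transposition within a row does not change the monomial. A transposition between two rows changes it by a multiple of an exchange binomial.
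\end{proof}

\heading{Two box-shaped matrices}

\begin{mydef}
A \emph{box-shaped matrix} of size $r_1\times\dots\times r_q$ is an array $\A=(a_{i_1\dots i_q})$ of ring elements in which the $l$-th index takes $r_l$ values. Its \emph{$2\times2$ minors about the $l$-th coordinate} are the elements
\[ a_{i_1\dots i_l\dots i_q}\,a_{j_1\dots j_l\dots j_q}-a_{i_1\dots j_l\dots i_q}\,a_{j_1\dots i_l\dots j_q}. \]
The ideal generated by these minors, for all $l$, is written $I_2(\A)$.
\end{mydef}

\begin{thm}\label{prime}
If the entries of $\A$ are distinct indeterminates, then $I_2(\A)$ is a prime ideal of $\kk[\A]$. It is the ideal of the Segre embedding of $\mP^{r_1-1}\times\dots\times\mP^{r_q-1}$.
\end{thm}

\begin{proof}
Take $Y_l=\{y_{l,1},\dots,y_{l,r_l}\}$ and $n_l=1$ for all $l$, and identify $a_{i_1\dots i_q}$ with $[y_{1,i_1}\cdots y_{q,i_q}]$. The exchange binomials are exactly the $2\times2$ minors. Hence $I_2(\A)$ is the kernel of the Segre parametrization $\phi$, whose target is a domain.
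\end{proof}

For the second box, fix $d,n\ge1$. Take $Y_1=\{T_0,\dots,T_d\}$ with $n_1=1$, and $Y_2=\{w_1,w_2,w_3\}$ with $n_2=n$. From now on $S$ and $\phi$ refer to this choice, so the variables of $S$ are the $[w^\alpha T_j]$ with $|\alpha|=n$. Put
\begin{equation}\label{box}
\A_{d,n}=\big([w_kw^\beta T_j]\big)_{j,k,\beta},\qquad 0\le j\le d,\quad 1\le k\le3,\quad |\beta|=n-1.
\end{equation}
This is the box used in \cite{ha}. Its size is $(d+1)\times3\times\binom{n+1}{2}$, and each section with $j$ fixed is a catalecticant matrix.

\begin{cor}\label{kerphi}
$\ker\phi=I_2(\A_{d,n})$.
\end{cor}

\begin{proof}
The image of an entry is a product of three factors $T_j$, $w_k$, $w^\beta$, each depending on one index. So $\phi$ kills every minor. Conversely, an exchange of two $T$'s is a minor about the first coordinate, and an exchange of two $w$'s is a minor about the second. Now apply Lemma \ref{exchange}.
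\end{proof}

\section{The ideal of the embedded blowup.}

Let $R=\kk[w_1,w_2,w_3]$, and let $I\subseteq R$ be the ideal of a set $\X$ of $\binom{d+1}{2}$ distinct points of $\mP^2$, where $d\ge1$. We assume that $\X$ is in generic position, that is, has maximal Hilbert function. For this number of points the condition says that $I_{d-1}=0$. By \cite{gm} and the Hilbert--Burch theorem, there is then an exact sequence
\begin{equation}\label{hb}
0\longrightarrow R(-d-1)^d\longrightarrow R(-d)^{d+1}\longrightarrow I\longrightarrow0.
\end{equation}
Thus $I$ is generated by a basis $F_0,\dots,F_d$ of $I_d$, and the rows of a $d\times(d+1)$ matrix $\bL=(L_{ij})$ of linear forms are a basis of the module of syzygies of the $F_j$. Put
\[ B=R[T_0,\dots,T_d],\qquad \ell_i=\sum_{j=0}^dL_{ij}T_j,\qquad J=(\ell_1,\dots,\ell_d), \]
and let $\psi:B\to R$ be the $R$-algebra map $T_j\mapsto F_j$. By \eqref{hb}, $\psi(J)=0$, and
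\begin{equation}\label{syz}
\text{every element $\textstyle\sum_j r_jT_j$ ($r_j\in R$) of $\ker\psi$ lies in $J$.}
\end{equation}
Write $B_{(a,m)}$ for the space of forms of degree $a$ in the $w$'s and degree $m$ in the $T$'s. When we speak simply of \emph{degree} in $B$, we mean degree in the $w$'s; the $T_j$ then have degree $0$.

\heading{Adapted coordinates}

Since $\kk$ is infinite, we can choose a basis $x,y,z$ of $R_1$ in which the points of $\X$ are $[a_\nu:b_\nu:1]$, with the $a_\nu$ distinct. We are also free to change the basis of $I_d$, making the same change in the $T_j$, and to change the basis of the span of the $\ell_i$. None of this affects $J$ or $\psi$.

\begin{lemma}\label{normal}
The bases can be chosen so that $\ell_i\equiv xT_i-yT_{i-1}\pmod z$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
As $z$ vanishes at no point of $\X$, we have $I:z=I$. So the kernel of the restriction map $I_d\to\kk[x,y]_d$ is $zI_{d-1}=0$. Both spaces have dimension $d+1$, and we may therefore take $F_j\equiv x^{d-j}y^j\pmod z$. Then $xF_i-yF_{i-1}$ lies in $zI_d$, say $xF_i-yF_{i-1}=z\sum_jc_{ij}F_j$ with $c_{ij}\in\kk$. The $d$ linear syzygies
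\[ xT_i-yT_{i-1}-z\sum_jc_{ij}T_j \]
are linearly independent. By \eqref{hb} they are a basis of the space of linear syzygies.
\end{proof}

\heading{Off the line $z=0$}

The next lemma is an instance of the classical fact that complete intersections are of linear type \cite{mic}. We prove it directly.

\begin{lemma}\label{off}
If $f\in B_{(a,m)}$ and $\psi(f)=0$, then $z^Nf\in J$ for some $N\ge0$.
\end{lemma}

\begin{proof}
Work over the factorial ring $R'=R[1/z]$, and let $J'=JR'[T_0,\dots,T_d]$. Put $u=x/z$ and $v=y/z$. Choose a polynomial $\rho$ with $\rho(a_\nu)=b_\nu$ for all $\nu$, and set $g=\prod_\nu(u-a_\nu)$ and $h=v-\rho(u)$. Then $g$ and $h$ have no common factor, and
\[ IR'=\bigcap_\nu(u-a_\nu,\,h)=(g,h). \]
So we can write $F_j=p_jg+q_jh$ with $p_j,q_j\in R'$, and we can find $R'$-linear forms $U,V$ in the $T_j$ with $\psi(U)=g$ and $\psi(V)=h$. The linear forms $T_j-p_jU-q_jV$ and $hU-gV$ are killed by $\psi$. By \eqref{syz} they lie in $J'$.

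Let $\Phi(\xi,\eta)\in R'[\xi,\eta]$ be the binary form obtained from $f$ by substituting $p_j\xi+q_j\eta$ for each $T_j$. Then $\Phi(g,h)=\psi(f)=0$. Hence $h\xi-g\eta$ divides $\Phi$ over the fraction field of $R'$, and so over $R'$ by Gauss's lemma. Therefore $f\equiv\Phi(U,V)\equiv0\pmod{J'}$.
\end{proof}

\heading{Cancelling the denominator}

\begin{mydef}
Let $K$ be a homogeneous ideal of a graded ring. An element $e$ \emph{cancels modulo $K$} if $ef\in K$ implies $f\in K$ for every homogeneous $f$ of \emph{positive} degree.
\end{mydef}

The following is the usual argument for permuting a regular sequence. The point is that, when all the elements have degree $1$, it never calls on an element of degree $0$ to be cancelled against.

\begin{lemma}\label{swap}
Let $\theta,e_1,\dots,e_d$ be elements of degree $1$ in a graded ring, with $\theta$ a nonzerodivisor. Put $K_i=(e_1,\dots,e_i)$ and $K_0=0$. If $e_i$ cancels modulo $K_{i-1}+(\theta)$ for $1\le i\le d$, then $\theta$ cancels modulo $K_i$ for $0\le i\le d$.
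\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $\theta f\in K_i$, with $f$ of degree $a\ge1$. Then $\theta f\equiv ge_i\pmod{K_{i-1}}$ for some $g$, also of degree $a$. Since $ge_i\in K_{i-1}+(\theta)$, the hypothesis gives $g\equiv\theta g'\pmod{K_{i-1}}$ with $g'$ of degree $a-1$. Thus $\theta(f-g'e_i)\in K_{i-1}$. By induction $f-g'e_i\in K_{i-1}$, and so $f\in K_i$.
\end{proof}

\begin{lemma}\label{on}
The form $z$ cancels modulo $J$.
\end{lemma}

\begin{proof}
In $B/(z)=\kk[x,y,T_0,\dots,T_d]$, let $e_i=xT_i-yT_{i-1}$ be the residue of $\ell_i$, and let $K_i=(e_1,\dots,e_i)$. By Lemma \ref{swap} with $\theta=z$, it is enough to show that $e_i$ cancels modulo $K_{i-1}$ for each $i$.

First set $x=0$. Then $e_i$ becomes $-yT_{i-1}$, and $K_{i-1}$ becomes $(y)\cap(T_0,\dots,T_{i-2})$, which is zero if $i=1$. A homogeneous element of positive degree in $\kk[y,T_0,\dots,T_d]$ already lies in $(y)$, and $yT_{i-1}$ is not in the prime ideal $(T_0,\dots,T_{i-2})$. So $e_i$ cancels modulo $K_{i-1}+(x)$. By Lemma \ref{swap} with $\theta=x$, the form $x$ cancels modulo every $K_i$.

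Now the generators of $K_{i-1}$ do not involve $T_i$. The quotient by $K_{i-1}$ is therefore a polynomial ring $C[T_i]$ over a graded ring $C$. In it, $e_i$ is a linear polynomial with leading coefficient $x$. If $f\in C[T_i]$ is nonzero and homogeneous of positive degree, then so is its leading coefficient $c$. We have just seen that $xc\ne0$. Hence $e_if\ne0$, as required.
\end{proof}

\begin{pro}\label{key}
If $f\in B_{(a,m)}$ with $a\ge1$, and $\psi(f)=0$, then $f\in J$.
\end{pro}

\begin{proof}
Lemma \ref{off} gives $z^Nf\in J$. Apply Lemma \ref{on} $N$ times.
\end{proof}

\heading{The equations}

We return to the original coordinates $w_k$ and the original bases, and fix $n\ge1$. The forms $w^\alpha F_j$ with $|\alpha|=n$ span $I_{d+n}$. They define a map from $\mP^2\setminus\X$ to $\mP^p=\operatorname{Proj}S$, where $p=\binom{n+2}{2}(d+1)-1$, and $\Lambda_{d+n}$ is the closure of its image. The homogeneous ideal of $\Lambda_{d+n}$ is thus the kernel of
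\[ S\stackrel{\phi}{\longrightarrow}B\stackrel{\psi}{\longrightarrow}R,\qquad [w^\alpha T_j]\longmapsto w^\alpha T_j\longmapsto w^\alpha F_j. \]
Write $L_{ij}=\sum_k\lambda_{ijk}w_k$, and define linear forms in $S$ by
\begin{equation}\label{lin}
H_{i\beta}=\sum_{j,k}\lambda_{ijk}\,[w_kw^\beta T_j],\qquad 1\le i\le d,\quad|\beta|=n-1.
\end{equation}
Then $\phi(H_{i\beta})=w^\beta\ell_i$. By \eqref{hb} the $\ell_i$ are linearly independent over $R$, so these $\binom{n+1}{2}d$ forms are linearly independent over $\kk$.

\begin{thm}\label{main}
The homogeneous ideal of $\Lambda_{d+n}$ in $\mP^p$ is generated by the $\binom{n+1}{2}d$ linear forms \eqref{lin} and the $2\times2$ minors of the box-shaped matrix \eqref{box}.
\end{thm}

\begin{proof}
All these forms are killed by $\psi\circ\phi$. Conversely, let $G\in S$ be a form of degree $m\ge1$ with $\psi(\phi(G))=0$. Then $\phi(G)\in B_{(mn,m)}$ and $mn\ge1$, so Proposition \ref{key} gives
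\[ \phi(G)=\sum_ig_i\ell_i,\qquad g_i\in B_{(mn-1,\,m-1)}. \]
Each monomial of $g_i$ is the product of some $w^\beta$, $|\beta|=n-1$, and a monomial of $B_{((m-1)n,\,m-1)}=\phi(S_{m-1})$. Hence there are $G_{i\beta}\in S_{m-1}$ with
\[ \phi(G)=\sum_{i,\beta}\phi(G_{i\beta})\,w^\beta\ell_i=\phi\Big(\sum_{i,\beta}G_{i\beta}H_{i\beta}\Big). \]
By Corollary \ref{kerphi}, $G-\sum G_{i\beta}H_{i\beta}\in I_2(\A_{d,n})$.
\end{proof}

\noindent{\bf Remark:} For $n=1$ the box is an ordinary $(d+1)\times3$ matrix, and we recover the equations of \cite{gg}. The hypothesis $a\ge1$ in Proposition \ref{key} cannot be dropped. For $d\ge3$ the forms $F_0,\dots,F_d$ are algebraically dependent, while $J$ contains no nonzero polynomial in the $T_j$ alone.

\end{document}
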